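\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{epigraph}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Recurrence and energy error in constrained mechanics]{Failure of
recurrence and exponential energy error in constrained variational mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Variational problems with non-integrable constraints have Hamiltonian flows,
and their variational integrators are symplectic. We show that two long-time
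properties expected of such systems can nevertheless fail. On every closed
three-manifold we construct a real-analytic, bracket-generating constraint for
which Poincar\'e recurrence fails for an open set of kinetic energies. A set of
trajectories of positive Liouville measure converges exponentially to a null
set of abnormal curves, while the Lagrange multiplier grows exponentially.
Along these trajectories, on orientable manifolds, the leading coefficient of
the energy error of a standard second-order variational integrator also grows
exponentially in time. In contrast, recurrence holds for every contact
constraint in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

\setlength{\epigraphwidth}{.65\textwidth}
\epigraph{\ldots to which extent the excellent performance of symplectic
integrators for long-time integrations in astronomy and molecular dynamics
carries over to problems in optimal control.}{Chyba, Hairer, and Vilmart
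\cite{CHV}}

This article concerns the long-time behavior of variational problems with
non-integrable constraints, and of their discretizations. We prove two main
results. The first is that the flow of such a problem, although Hamiltonian,
can violate the Poincar\'e recurrence theorem. This happens on every closed
three-manifold, for a real-analytic bracket-generating constraint and an open
set of kinetic energies. A set of motions of positive measure is drawn to an
attractor made of abnormal curves. The second is that the usual long-time
energy estimate for variational integrators is false in this setting. On a set
of initial conditions of positive measure, the constant in the $O(h^2)$ energy
error of a standard method grows exponentially with time.

We first explain how the two questions are related, and why one might have
expected the opposite answers.

\subsection{Background}
A discrete Lagrangian $L_h\colon Q\times Q\to\R$ generates a symplectic map
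$\Phi_h$ of $T^*Q$, called a \emph{variational integrator} \cite{MW}. A
principal reason to use these methods is the theorem of Benettin and Giorgilli
\cite{BG}, see also \cite[Theorem IX.8.1]{HLW}. For an analytic Hamiltonian
$H$ and a method of order $r$, it gives
\begin{equation}\label{eqn:BG}
H(\Phi_h^n\mu)-H(\mu)=O(h^r)\qquad\text{for } nh\le e^{c/h},
\end{equation}
as long as the numerical solution stays in a compact set independent of $h$.
For a mechanical system on a closed manifold $Q$, the energy itself provides
this compact set.

Marrero, Mart\'in de Diego, and Stern \cite{MMS} extended variational
integrators to systems with arbitrary constraints. Their \emph{discrete
constrained Lagrangian systems} consist of a submanifold $N$ of a Lie groupoid
and a function on $N$. For the pair groupoid, with $N\subset Q\times Q$ and
$L_h\colon N\to\R$, the step $\mu_0\mapsto\mu_1$ is defined by
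\begin{equation}\label{eqn:step}
(q_0,q_1)\in N,\qquad \mu_1\,\dd q_1-\mu_0\,\dd q_0=\dd L_h
\quad\text{on } T_{(q_0,q_1)}N,
\end{equation}
and it is again symplectic.

The continuous systems being approximated are those of vakonomic mechanics and
optimal control \cite{AKN}. The basic case is a kinetic energy restricted to a
distribution $D\subset TQ$. Its Hamiltonian is
$H(\mu)=\frac12\bigl|\mu|_D\bigr|^2$, and its flow is the sub-Riemannian
geodesic flow \cite{Montgomery}. The energy does not control the components of
$\mu$ that annihilate $D$, which are the \emph{Lagrange multipliers}. The
energy levels are therefore noncompact and have infinite volume. Neither
\eqref{eqn:BG} nor Poincar\'e's theorem applies, and both come down to the
same question: can the multipliers escape to infinity?

If $D$ is integrable they can, for the trivial reason that they do not affect
the motion. If $D$ is bracket generating, there is a mechanism that opposes
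escape. A large multiplier acts like a strong magnetic field and forces a fast
oscillation. The action of this oscillation is an adiabatic invariant, and at
fixed action the energy of the oscillation increases with the multiplier. For
contact constraints in dimension three, this picture has been made precise by
Colin de Verdi\`ere, Hillairet, and Tr\'elat \cite{CHT1,CHT2}. Chyba, Hairer,
and Vilmart \cite{CHV} studied symplectic integrators near the abnormal curve
of the Martinet distribution, and found that they perform very well there. We
know of no earlier bracket-generating example on a closed manifold in which a
set of positive measure escapes.

Our construction defeats the adiabatic invariant as follows. Near an abnormal
curve, a trajectory with multiplier $\lambda$ oscillates in a potential well.
If $A$ is its action, the energy of the oscillation is of order
$A\sqrt\lambda$. We let the well split into two, which halves $A$. Both
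branches are then led back into the original well. To make room for them, a
transverse coordinate is contracted by the factor $3$, which triples
$\lambda$. Since $\sqrt3<2$, the cycle can be repeated forever.

Several ingredients come from elsewhere. The magnetic description of abnormal
curves is Montgomery's \cite{Montgomery}. Reducing an action by splitting a
well is the principle of the microcanonical Szilard engines of Marathe and
Parrondo \cite{MP} and Vaikuntanathan and Jarzynski \cite{VJ}. Those engines
need an external operator, whose role is played here by the constraint. The
behavior of the action at a separatrix is a classical subject
\cite{CET,Neishtadt}, and we prove the particular estimate that we need.

\subsection{Organization of the paper}
Section~\ref{sec:energy} introduces a second-order constrained variational
integrator and computes its energy error. It also proves that recurrence holds
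for contact constraints in dimension three.

Section~\ref{sec:model} constructs the branching constraint, first on a
handlebody and then as an analytic distribution on any closed three-manifold.

Section~\ref{sec:passage} contains the main estimate,
Proposition~\ref{prop:halving}. Apart from a set of finite measure,
trajectories that pass through the branching lose about half of their action.

Section~\ref{sec:main} iterates this estimate. The results are
Theorem~\ref{thm:main}, on the failure of recurrence, and
Theorem~\ref{thm:integrator}, on the growth of the energy error. We also show
that a higher order of accuracy does not by itself remove the problem.

\section{Lagrange multipliers and energy error}\label{sec:energy}

\subsection{Notation}
Throughout, $Q$ is a closed manifold, $D\subset TQ$ is a distribution with a
metric $g$, and $H(\mu)=\frac12\bigl|\mu|_D\bigr|^2$. The flow of $H$ is
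complete. We write $\mu(t)$ for a trajectory and $q(t)$ for its projection to
$Q$. By homogeneity it is enough to consider the level $H=\frac12$, with its
Liouville measure. An auxiliary Riemannian metric is used to define $|\mu|$
and distances in $Q$.

For a vector field $X$, put $\mu_X=\langle\mu,X\rangle$. We let $\{f_1,f_2\}$
be the derivative of $f_2$ along the Hamiltonian vector field of $f_1$, so
that $\{\mu_X,\mu_Y\}=\mu_{[X,Y]}$.

If $\dim Q=3$ and $D=\ker\theta$, the zero set of $\theta\wedge\dd\theta$ is
called the \emph{Martinet set}. A nonconstant curve tangent to $D$ is
\emph{abnormal} exactly when it lies in this set \cite{Montgomery}.

\subsection{A second-order variational integrator}\label{sec:integrator}
Suppose that $D$ has a global orthonormal frame $X_1,X_2$. For small $\tau_0$,
define
\begin{equation}\label{eqn:NL}
N=\bigl\{\bigl(q,\exp(\tau_1X_1+\tau_2X_2)(q)\bigr) : |\tau|<\tau_0\bigr\},
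\qquad L_h=\frac{|\tau|^2}{2h}.
\end{equation}
This discrete constrained Lagrangian system holds the control constant over
each step. On a Lie group, it is the discretization by the exponential map in
\cite[Section 6.1]{MMS}. Put
\[
\kappa=\mu_{[X_1,X_2]}.
\]

\begin{proposition}\label{prop:error}
On each compact subset of $T^*Q$, and for small $h$, equations
\eqref{eqn:step} and \eqref{eqn:NL} define a symplectic method $\Phi_h$ of
order two. If $H(\mu)=\frac12$, $t>0$ and $h=t/n$, then
\begin{equation}\label{eqn:error}
\mathcal E(t)\coloneqq\lim_{n\to\infty}\frac{H(\Phi_h^n\mu)-H(\mu)}{h^2}
=\frac{\kappa(\mu(t))^2-\kappa(\mu)^2}{24}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\tau=hw$ and $\mathbf p=(\mu_{X_1},\mu_{X_2})$. Varying $q$ in
\eqref{eqn:step} shows that $\mu_1$ is obtained from $\mu_0$ by the time-$h$
flow of the Hamiltonian $w\cdot\mathbf p$. Varying $\tau$ shows that $w$ is
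the average of $\mathbf p$ along this arc. For small $h$ this determines $w$
uniquely and smoothly. The method is consistent and symmetric, so it has order
two.

Along the arc, $\dot{\mathbf p}=\kappa w^\perp$, where $w^\perp=(-w_2,w_1)$.
Hence $\mathbf p=w+\sigma w^\perp$, where $\dot\sigma=\kappa$ and $\sigma$ has
mean zero on $[0,h]$. It follows that
\[
\sigma(h)-\sigma(0)=h\kappa+O(h^2),\qquad
\sigma(h)+\sigma(0)=\tfrac16h^2\{H,\kappa\}+O(h^3).
\]
Therefore
\[
H(\mu_1)-H(\mu_0)=\tfrac12|w|^2\bigl(\sigma(h)^2-\sigma(0)^2\bigr)
=\tfrac1{12}h^3H\,\{H,\kappa^2\}+O(h^4).
\]
Sum over the steps, and use convergence of the method on $[0,t]$.
\end{proof}

An estimate of the form \eqref{eqn:BG} thus requires $\kappa$ to stay bounded
along the exact trajectory.

\subsection{Contact constraints}
The following result shows that the least degenerate constraints behave as
expected. Its last step is a familiar argument from the study of Fermi--Ulam
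models, cf.~\cite{KO}.

\begin{theorem}\label{thm:contact}
Let $D=\ker\alpha$ be a contact distribution, and let
$g=\dd\alpha(\cdot,\mathsf J\,\cdot)$ for a complex structure $\mathsf J$ on
$D$. Then $|\mu(t)|=O(\sqrt t\,)$ along every trajectory as $t\to\infty$, and
almost every point of $\{H=\frac12\}$ is recurrent. The same conclusions hold
for every metric on a contact distribution in dimension three.
\end{theorem}

\begin{proof}
In dimension three, every metric has the stated form on a double cover where
$D$ is oriented. So it suffices to prove the first assertion.

Let $Z$ be the Reeb field, let $\lambda=\mu_Z$, and let $v\in D$ be the unit
vector dual to $\mu|_D$. Hamilton's equations for $(q,v)$ consist of the
rotation $\dot v=-\lambda\mathsf Jv$ and of terms independent of $\lambda$.
Moreover
\[
\dot\lambda=\phi(v),\qquad \phi(v)=\tfrac12(\mathcal L_Zg)(v,v).
\]
Since $Z$ preserves $\dd\alpha$, and $\mathcal L_Z\mathsf J$ anticommutes with
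$\mathsf J$, we have $\phi(\mathsf Jv)=-\phi(v)$. Hence $\phi$ has mean zero
on the circles $e^{s\mathsf J}v$, and it is the derivative along these circles
of a smooth function $\psi$ on the unit sphere bundle of $D$. The proper
function $F=\frac12\lambda^2+\psi$ then satisfies $|\dot F|\le C$. This gives
the growth bound.

Let $W\subset\{F\le R_0\}$ be a set whose iterates under the time-one map are
disjoint, and let $R\ge R_0$. Since $\{F\le R\}$ has finite measure, almost
every point of $W$ leaves it. The first exit map is injective on $W$ and
preserves measure. Its values lie in $\{R<F\le R+C\}$, which has measure
$O(R^{-1/2})$. So $W$ is null. The absence of wandering sets of positive
measure implies that almost every point is recurrent.
\end{proof}

For a contact constraint in dimension three, \eqref{eqn:error} therefore gives
$\mathcal E(t)=O(t)$, and $\liminf_{t\to\infty}|\mathcal E(t)|=0$ for almost
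every initial condition.

\section{A constraint with branching abnormal curves}\label{sec:model}

\subsection{The model}
Choose a function $b$ on $[-2,2]$ with $b=0$ for $x\le0$ and $b=x^{7/2}$ for
$0\le x\le1$. We require $b$ to be smooth and positive on $(0,2]$, and
constant near $2$. Note that $b$ is of class $C^3$. Next, choose a smooth
function $V_0(x,y)$, even in $y$, such that:
\begin{enumerate}
\item $V_0=(y^2-x^7)^2$ for $|x|\le1$;
\item for $x\ne0$, the point $y=b(x)$ is a nondegenerate local minimum of
$V_0(x,\cdot)$;
\item $V_0=\frac12y^2$ near $(-2,0)$, and $V_0=\frac32(y-b(2))^2$ near
$(2,b(2))$.
\end{enumerate}
To obtain $V_0$, start from $(y^2-x^7)^2$ for $x\le1$ and $(y^2-b^2)^2$ for
$x>0$, and interpolate to the required forms near $x=\pm2$.

On $[-2,2]\times\R\times(\R/12\mathbb Z)$, with coordinates $(x,y,z)$,
consider
\[
D_0=\ker(\dd z-V_0\,\dd x),\qquad g_0=\dd x^2+\dd y^2.
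\]
The Martinet set is $\{\partial_yV_0=0\}$. It contains the sheet $y=0$, $x<0$,
which splits into the two sheets $y=\pm b(x)$ along the circle
$\Gamma=\{x=y=0\}$. The abnormal curves in these sheets satisfy
$z-\zeta(x)=\text{const}$, where $\zeta(x)=\int_{-2}^xV_0(x',b(x'))\,\dd x'$.

We now close up the branches. For a small $r_0>0$, identify the two rectangles
\[
\{x=2,\ |y\mp b(2)|<r_0,\ |z-\zeta(2)|<5\}
\]
with their images in the face $x=-2$ under
\begin{equation}\label{eqn:gluing}
(x,y,z)\longmapsto\Bigl(x-4,\ y\mp b(2),\ \tfrac13\bigl(z-\zeta(2)\bigr)\pm2\Bigr).
\end{equation}
The two images have disjoint closures. Discard the rest of the faces $x=\pm2$.
The result is an analytic manifold $M$, which is the interior of an orientable
handlebody of genus three. By (3), the maps \eqref{eqn:gluing} preserve $D_0$,
its coorientation, and $g_0$, so these are defined on $M$. The set
\[
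\mathcal T=\bigl\{(x,\pm b(x),z) : |x|\le2,\
\tfrac12\le|z-\zeta(x)|\le\tfrac72\bigr\}
\]
is compact in $M$.

Repeated brackets of $\partial_y$ with $\partial_x+V_0\partial_z$ give the
fields $(\partial_y^iV_0)\partial_z$. On $\mathcal T\cup\Gamma$ we have
$\partial_y^2V_0\neq0$ if $x\ne0$, and $\partial_y^4V_0\ne0$ if $x=0$. So
$D_0$ is bracket generating near $\mathcal T\cup\Gamma$.

\subsection{Analytic realization}

\begin{lemma}\label{lem:realization}
Let $Q$ be a closed real-analytic three-manifold. A neighborhood of
$\mathcal T\cup\Gamma$ can be embedded in $Q$ so that the following holds.
There are real-analytic, bracket-generating plane fields $D=\ker\theta$ on $Q$
that are arbitrarily $C^\infty$-close to $D_0$ on this neighborhood and have
the same $60$-jet as $D_0$ along $\Gamma$. If $Q$ is orientable, they can be
chosen trivial as vector bundles.
\end{lemma}

\begin{proof}
Embed $M$ in a coordinate ball of $Q$. After shrinking $M$ to a slightly
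smaller handlebody, we may assume by approximation that the embedding is
analytic \cite{Grauert}. Choose a one-form $\theta_0$ on $M$ that defines
$D_0$ and equals $\dd z-V_0\,\dd x$ near $\Gamma$.

Since $\chi(Q)=0$, there is a nowhere vanishing one-form $\theta_Q$ on $Q$. If
$Q$ is orientable, it is parallelizable, and we take $\ker\theta_Q$ to be
trivial. Both $\theta_0$ and $\theta_Q$ define maps
$M\to\R^3\setminus\{0\}$. These are homotopic, because $M$ has the homotopy
type of a graph. Cutting off the homotopy gives a nowhere vanishing form
$\theta_1$ on $Q$ that is homotopic to $\theta_Q$ and equals $\theta_0$ near
$\mathcal T\cup\Gamma$.

A generic plane field on $Q$ is bracket generating. Indeed, in a local frame
$X=\partial_x+A_1\partial_z$, $Y=\partial_y+A_2\partial_z$, the vanishing of
$\operatorname{ad}_Y^iX$ for $1\le i\le4$ imposes four independent conditions
on the $4$-jet, so Thom's transversality theorem applies. Bracket generation
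is also an open condition on compact sets. We may therefore perturb
$\theta_1$, outside a neighborhood of $\mathcal T\cup\Gamma$, so that its
kernel is bracket generating everywhere.

Finally, let $\mathcal I$ be the analytic ideal sheaf of $\Gamma$, which is
coherent. The form $\theta_1$ is analytic near $\Gamma$. By Cartan's Theorem B
\cite{Cartan,Grauert}, there is an analytic one-form $\theta_2$ on $Q$ that
agrees with $\theta_1$ modulo $\mathcal I^{61}$. By Theorem A and compactness,
$\mathcal I^{61}$ is generated by finitely many global analytic functions
$\varphi_i$. A partition of unity gives
$\theta_1-\theta_2=\sum_i\varphi_i\omega_i$ with smooth one-forms $\omega_i$.
Replacing each $\omega_i$ by a close analytic approximation gives $\theta$.
\end{proof}

\subsection{Equations of motion}\label{sec:equations}
Let $D$ be as in Lemma~\ref{lem:realization}, and let $g$ be a smooth metric
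on $D$ that is close to $g_0|_D$ near $\mathcal T\cup\Gamma$. We work in the
box $|x|\le2$, $|y|\le1+\max b$. The differences between $(D,g)$ and the model
are cut off outside a fixed neighborhood of $\mathcal T\cup\Gamma$. All the
trajectories that we use will stay where the cutoff has no effect.

The plane field $D$ meets each surface $x=\text{const}$ in a line field. We
replace $z$ by the first integral of this line field that agrees with $z$ on
$y=0$. In the new coordinates,
\[
D=\ker\bigl(\dd z-V(x,y,z)\,\dd x\bigr).
\]
The difference $V-V_0$ is $C^\infty$-small and vanishes to order at least $50$
along $\Gamma$. Since $z$ is now a first integral on both sides of each
gluing, the maps \eqref{eqn:gluing} take the form
\begin{equation}\label{eqn:gluing2}
(x,y,z)\longmapsto\bigl(x-4,\ y\mp b(2),\ \psi_\pm(x,z)\bigr),
\end{equation}
where $\psi_\pm$ is close to $\frac13(z-\zeta(2))\pm2$.

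Write $\mu=p\,\dd x+\eta\,\dd y+\lambda\,\dd z$, so that $\lambda$ is the
Lagrange multiplier and $\mu|_D=(p+\lambda V)\,\dd x+\eta\,\dd y$. Fix
$\bar\eta<1$ larger than the maximum of $|b'|/\sqrt{1+b'^2}$. The part of the
level $H=\frac12$ with $\dot x>0$ and $|\eta|\le\bar\eta$ is given by
\[
p+\lambda V+k(x,y,z,\eta)=0,
\]
where $k=-\sqrt{1-\eta^2}$ if $g=g_0|_D$. With $x$ as the independent
variable, the motion has Hamiltonian $\lambda V+k$:
\begin{equation}\label{eqn:motion}
y'=k_\eta,\qquad \eta'=-\lambda V_y-k_y,\qquad
z'=V,\qquad \lambda'=-\lambda V_z-k_z.
\end{equation}
Both \eqref{eqn:motion} and the gluing maps preserve the measure
$\dd y\,\dd\eta\,\dd z\,\dd\lambda$.

Given $\delta>0$, we can choose $D$, and then a nonempty open set of metrics
$g$, so that
\begin{equation}\label{eqn:small}
\begin{aligned}
|\partial^\nu(V-V_0)|&\le\delta\,(|x|+|y|)^{40} &&\text{for }|\nu|\le10,\\
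\bigl|\partial^\nu\bigl(k+\sqrt{1-\eta^2}\bigr)\bigr|&\le\delta
&&\text{for }|\nu|\le30,
\end{aligned}
\end{equation}
and so that $\psi_\pm$ is within $\delta$ of its model value in $C^1$. These
are the only properties of $(D,g)$ used in the next section.

\section{Passage through the branching}\label{sec:passage}

We use four parameters, chosen in this order: $j>0$ small, $\Xi$ large,
$\delta>0$ small, and $\Lambda$ large. We consider solutions of
\eqref{eqn:motion} with $\Lambda\le\lambda<(1+\delta)\Lambda$ at $x=-2$. By
\eqref{eqn:small}, $\lambda'=O(\delta\lambda)$, so
$\lambda=(1+O(\delta))\Lambda$ throughout. Put
\begin{equation}\label{eqn:scales}
J=j\Lambda^{-1/2},\qquad \rho=(j/\Lambda)^{1/3},\qquad \xi=x/\rho^{2/7}.
\end{equation}
Here $J=\sqrt\Lambda\,\rho^3$ will bound the action, and $\rho$ is the
amplitude of the oscillation at $\Gamma$. The regions $|\xi|\ge\Xi$ and
$|\xi|\le\Xi$ are treated separately.

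\subsection{Away from the branching}
In this subsection, implied constants are independent of all four parameters.
Let $\ell=|x|^{7/2}$. For $0<|x|\le1$,
\[
\ell^{-3}(\partial_yV_0)(x,\ell\hat y)=4\hat y\,(\hat y^2-\operatorname{sgn}x).
\]
By \eqref{eqn:small} and the implicit function theorem, $V_y$ therefore has a
zero $y=y_0(x,z)$ near $\pm b(x)$, for every $x\neq0$. The difference
$y_0\mp b$ and its derivatives up to order four are $O(\delta|x|^{20})$. There
is one such sheet for $x<0$ and there are two for $x>0$. What follows applies
to each of them.

The abnormal curves in the sheet have slope
$s=\partial_xy_0+V(x,y_0,z)\,\partial_zy_0$. Define $\eta_0(x,z)$ by
$k_\eta(x,y_0,z,\eta_0)=s$, and set
\begin{gather*}
u=y-y_0,\qquad v=\eta-\eta_0,\qquad W=V(x,y_0+u,z)-V(x,y_0,z),\\
T=k(x,y_0,z,\eta_0+v)-k(x,y_0,z,\eta_0)-sv.
\end{gather*}
Then \eqref{eqn:motion} gives
\begin{equation}\label{eqn:uv}
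u'=T_v+O(\delta|u|),\qquad v'=-\lambda W_u-f+O(\delta|u|+\delta|v|),
\end{equation}
where $f(x,z)$ is the value of $k_y+\partial_x\eta_0+V\partial_z\eta_0$ at
$u=v=0$. Because $b$ is $C^3$, both $f$ and its derivative $f'$ along a
solution are $O(1)$.

Let $a=W_{uu}|_{u=0}$ and $m=T_{vv}|_{v=0}$. Their model values are
\[
a_0(x)=\partial_y^2V_0(x,b(x)),\qquad m_0(x)=(1+b'^2)^{3/2}.
\]
For $|x|\le1$, $a_0$ equals $4|x|^7$ if $x<0$ and $8x^7$ if $x>0$. Thus
$a\asymp\ell^2$ and $m\asymp1$, and along solutions
\begin{equation}\label{eqn:logder}
a'/a=a_0'/a_0+O(\delta),\qquad m'/m=m_0'/m_0+O(\delta).
\end{equation}

\begin{definition}
The \emph{frequency} and the \emph{action} are
\[
\omega=\sqrt{\lambda am},\qquad A=\frac{mv^2+\lambda au^2}{2\omega}.
\]
\end{definition}

For fixed $(x,z,\lambda)$, the set $\{A\le A_0\}$ is an ellipse of area
$2\pi A_0$. A change of coordinates of the form \eqref{eqn:gluing2} leaves
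$\eta$, $k$, $\lambda V_y$ and the slope $s$ unchanged. Hence \emph{the action
is unchanged by the gluing maps}.

\begin{lemma}\label{lem:outer}
Suppose that $A\le J$ at the left endpoint of one of the intervals
$[-2,-\Xi\rho^{2/7}]$ or $[\Xi\rho^{2/7},2]$. Then the solution exists on that
whole interval, $u=O(\rho)$, and $A$ varies by at most $J/100$.
\end{lemma}

\begin{proof}
It suffices to prove the estimates for as long as $A\le2J$. Then
$|v|\lesssim(J\omega)^{1/2}$ and $|u|\lesssim(J/\omega)^{1/2}$. Using
$\omega\asymp\sqrt\Lambda\,\ell$ and $\ell=\rho|\xi|^{7/2}$, we find
\begin{align*}
|v|&\lesssim j^{1/2}|x|^{7/4}, &
\frac{|u|}{\ell}&\lesssim|\xi|^{-21/4},\\
\frac{|u|}{J\omega}&\lesssim j^{-1}|\xi|^{-21/4}, &
\frac1{\omega|x|}&\asymp j^{-3/7}\Lambda^{-1/14}|\xi|^{-9/2}.
\end{align*}
In particular $u=O(\rho)$, $|u|\le\ell$, $|\eta|<\bar\eta$ and $\omega\ge1$.
Let $R$ be the sum of the four left-hand sides. Then
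\begin{equation}\label{eqn:R}
\sup R+\int R\,\frac{\dd x}{|x|}\lesssim j^{1/2}+j^{-1}\Xi^{-9/2}.
\end{equation}

Write $T_2=\frac12mv^2$ and $W_2=\frac12\lambda au^2$, both of which are
$O(J\omega)$. The remainder $T-T_2$ is $O(|v|^3)$, and so are its first
derivatives in $x$ and $z$. The remainder $W-\frac12au^2$ is $O(\ell|u|^3)$,
and its first derivatives in $x$ and $z$ are $O(\ell|u|^3/|x|)$. Near $x=0$,
the latter bounds follow from \eqref{eqn:small}, because in the model $W$
equals $2|x|^7u^2+u^4$ or $4b^2u^2\pm4bu^3+u^4$.

Let $F=T+\lambda W+fu$. In the derivative of $F$ along \eqref{eqn:uv}, the
terms $\pm T_v(\lambda W_u+f)$ cancel. Together with \eqref{eqn:logder}, this
gives
\begin{align*}
F&=T_2+W_2+O(J\omega R),\\
F'&=\frac{m_0'}{m_0}T_2+\frac{a_0'}{a_0}W_2
+O\bigl(J\omega(\delta+R/|x|)\bigr),\\
(uv)'&=2(T_2-W_2)+O(J\omega R),\\
\frac{\omega'}{\omega}&=\frac12\Bigl(\frac{m_0'}{m_0}+\frac{a_0'}{a_0}\Bigr)
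+O(\delta).
\end{align*}
Now define
\[
\gamma=\frac14\Bigl(\frac{m_0'}{m_0}-\frac{a_0'}{a_0}\Bigr),\qquad
G=\frac{F-\gamma uv}{\omega}.
\]
We have $\gamma=O(1/|x|)$, $\gamma'=O(1/x^2)$ and $uv=O(J)$. Hence
$G=A+O(JR)$. In
\[
\omega G'=F'-\gamma(uv)'-\gamma'uv-\frac{\omega'}{\omega}(F-\gamma uv),
\]
the leading terms in $T_2$ and $W_2$ cancel. So
$G'=O\bigl(J(\delta+R/|x|)\bigr)$, and \eqref{eqn:R} completes the proof.
\end{proof}

\subsection{Crossing the separatrix}
Near $\Gamma$, the rescaled motion will be governed by a perturbation of
\[
E_0(Y,P,\xi)=\tfrac12P^2+Y^4-2\xi^7Y^2,
\]
with $\xi$ varying slowly. For $\xi>0$, the level $E_0=0$ is a figure eight,
and each regular level below it consists of two congruent ovals. Let
$I(Y,P,\xi)$ be the \emph{total} area of the set
$\{E_0(\cdot,\cdot,\xi)\le E_0(Y,P,\xi)\}$, divided by $2\pi$.

The value $I(0,0,\xi)$ on the figure eight is a constant multiple of
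$\xi^{21/2}$. Let $\xi_1<\xi_2$ be the values of $\xi$ at which it equals
$1.03$ and $1.04$, and let $\xi_*$ be their midpoint.

\begin{lemma}\label{lem:crossing}
For every $\Xi>\xi_2$ there are a disc $\Delta\subset\R^2$ and a number
$\delta_1>0$ with the following property. Let $E$ be $\delta_1$-close to $E_0$
in $C^{20}(\Delta\times[-\Xi,\Xi])$, and let $0<\eps<\delta_1$. Let
$(Y,P)(t)$ be a curve with $I\le1.02$ at $\xi=-\Xi$, where $\xi=\eps t$.
Suppose that, while in $\Delta$, it satisfies
\[
|\dot Y-E_P|+|\dot P+E_Y|\le\eps^{13}.
\]
Then the curve stays in the interior of $\Delta$ for $|\xi|\le\Xi$. Moreover,
\[
E_0<0\quad\text{and}\quad I\le1.05\qquad\text{at }\xi=\Xi,
\]
unless at $\xi=\xi_*$ the curve lies in a certain set of area at most
$\eps^{10}$. This set depends only on $E$ and $\eps$.
\end{lemma}

\begin{proof}
Let $e$ be the value of $E_0$ along the curve, regarded as a function of
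$\xi$. Since $\partial_\xi E_0\le0$, we have $\dd E/\dd\xi\le O(\delta_1)$.
Hence
\begin{equation}\label{eqn:monotone}
e(\xi'')\le e(\xi')+O(\delta_1)\qquad\text{for }\xi'\le\xi''.
\end{equation}
So $e$ exceeds its initial value by at most $1$. This confines the curve to a
bounded set that depends only on $\Xi$, and we choose $\Delta$ to contain this
set in its interior.

We use the classical adiabatic theorem \cite[Section 6.4]{AKN}. On a compact
set filled by nonconstant periodic orbits of the frozen system, the area
enclosed by the frozen orbit can be corrected by $O(\eps)$ to a function whose
time derivative is $O(\eps^2)$. This is uniform for $E$ near $E_0$, and errors
of size $\eps^{13}$ do not affect it. Consequently:
\begin{itemize}
\item[$(*)$] $I$ changes by $O(\delta_1)$ while the curve stays in a fixed
compact set that avoids the critical levels of $E_0(\cdot,\cdot,\xi)$.
\end{itemize}
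Let $\sigma>0$ be a small absolute constant, to be fixed in Step 2. We choose
$\delta_1$ after $\sigma$.

\emph{Step 1: $e(\xi_1)\le\sigma$.} Otherwise \eqref{eqn:monotone} gives
$e\ge\sigma/2$ on $[-\Xi,\xi_1]$. Then $(*)$ gives $I<1.03$ at $\xi_1$, which
is impossible outside the figure eight.

\emph{Step 2: $e(\xi_2)\le-\sigma$, apart from the exceptional set.} We first
move the origin to an approximate solution near the saddle. For
$\xi\in[\xi_1,\xi_2]$, the Hamiltonian vector field $\vec E$, viewed as a map
of the plane, is a diffeomorphism near the origin. Define curves $w_i(\xi)$
near the origin by
\[
\vec E(w_0)=0,\qquad \vec E(w_{i+1})=\eps\,\dd w_i/\dd\xi .
\]
By induction, $w_{i+1}-w_i=O(\eps^{i+1})$ in $C^{15-i}$ for $i\le11$. So
$w=w_{12}$ is $O(\delta_1)$ in $C^3$ and solves Hamilton's equations up to
$O(\eps^{13})$.

For the rest of this step, measure $(Y,P)$ from $w(\xi)$. The new variables
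satisfy, up to $O(\eps^{13})$, Hamilton's equations for
\[
\widetilde E(Y,P)=E\bigl(w+(Y,P)\bigr)-E(w)-\dd E(w)(Y,P),
\]
where the dependence on $\xi$ is suppressed. The difference
$\widetilde E-E_0$ is $O(\delta_1)$ in $C^3$, and it vanishes at the origin
together with its gradient. The exceptional set is
\[
\bigl\{|\widetilde E(\cdot,\cdot,\xi_*)|\le\eps^{11}\bigr\}.
\]
The only critical point in the zero level is a nondegenerate saddle, so this
set has area $O(\eps^{11}\log(1/\eps))\le\eps^{10}$.

Let $\tilde e=e+O(\delta_1)$ be the value of $\widetilde E$ along the curve.
Below, $c$ and $C$ denote positive absolute constants, and $o(1)$ tends to
zero with $\delta_1$. As long as $\frac12\eps^{11}\le|\tilde e|\le1$, we have
$P^2\le C(Y^2+|\tilde e|)$. Since
$\partial_\xi\widetilde E=-14\xi^6Y^2+O(\delta_1)(Y^2+P^2)$, it follows that
\begin{equation}\label{eqn:drift}
\dd\tilde e/\dd t\le-c\,\eps Y^2+o(1)\,\eps|\tilde e|.
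\end{equation}
If in addition $Y^2\le\xi_1^7/2$, then
\begin{equation}\label{eqn:virial}
\begin{aligned}
\dd(YP)/\dd t&=P^2+4Y^2(\xi^7-Y^2)+o(1)(Y^2+P^2)\\
&\ge c\,(|YP|+|\tilde e|).
\end{aligned}
\end{equation}

Suppose that $\tilde e=-d$ at some moment, with $\eps^{11}\le d\le2\sigma$. We
estimate the time needed to reach $-2d$. By \eqref{eqn:drift},
$|\tilde e|\ge d/2$ in the meantime. Since $YP$ is bounded,
\eqref{eqn:virial} shows that $Y^2\le\xi_1^7/2$ cannot persist for longer than
$C\log(1/d)$. Since $\dot Y$ is bounded, it follows, after increasing $C$,
that $\int Y^2\,\dd t\ge c$ over every time interval of length $C\log(1/d)$.
By \eqref{eqn:drift}, each such interval lowers $\tilde e$ by at least
$c\eps$. So $\tilde e$ reaches $-2d$ before $\xi$ has increased by
$C(\eps+d)\log(1/d)$.

Sum this over successive doublings of $d$. If $\tilde e<-\eps^{11}$ at
$\xi_*$, then $\tilde e\le-2\sigma$ at some moment before $\xi$ has increased
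by
\[
C\bigl(\eps\log^2(1/\eps)+\sigma\log(1/\sigma)\bigr).
\]
We fix $\sigma$, and then $\delta_1$, so that this is less than
$\xi_2-\xi_*$. Then \eqref{eqn:monotone} gives $e(\xi_2)\le-\sigma$. If
instead $\tilde e>\eps^{11}$ at $\xi_*$, the same argument in backward time
gives $e(\xi_1)>\sigma$. This contradicts Step 1.

\emph{Step 3.} By \eqref{eqn:monotone}, $e\le-\sigma/2$ on $[\xi_2,\Xi]$. In
particular $I<1.04$ at $\xi_2$. Suppose that $I>1.05$ at $\Xi$. After the last
moment at which $I=1.04$, the curve stays away from both the figure eight and
the minima of $E_0$. This contradicts $(*)$.
\end{proof}

\subsection{Halving the action}
For $\Lambda_0$ large, let $S$ be the set of states $(y,z,\eta,\lambda)$ at
$x=-2$ with
\[
\tfrac12\le|z|\le\tfrac72,\qquad \lambda\ge\Lambda_0,\qquad
A\le j\lambda^{-1/2}.
\]
This set has infinite measure.

\begin{proposition}\label{prop:halving}
There are $j,\delta,\Lambda_0>0$, with $\delta$ as small as desired, such that
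\eqref{eqn:small} implies the following. There is a set $\mathcal X\subset S$
of finite measure such that every solution starting in $S\setminus\mathcal X$
reaches $x=2$ along one of the two branches. It satisfies
$y-y_0=O(\lambda^{-1/3})$ throughout, and
\[
A(2)\le0.55\,j\,\lambda(-2)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be the power of $1+\delta$ with
$\Lambda\le\lambda(-2)<(1+\delta)\Lambda$. Then $A\le J$ initially, so
Lemma~\ref{lem:outer} gives $A\le1.01J$ at $\xi=-\Xi$.

\emph{Rescaling.} Let $z_*,\lambda_*$ be the values of $z,\lambda$ at some
moment with $|\xi|\le\Xi$. Let $\eta_1(x)=O(\delta)$ be the minimum point of
$k(x,0,z_*,\cdot)$. Put
\[
\beta=\lambda_*\rho^4,\qquad y=\rho Y,\qquad \eta=\eta_1(x)+\sqrt\beta\,P,
\qquad t=\sqrt{\lambda_*}\,\rho x.
\]
Then $\xi=\eps t$, where $\eps=\lambda_*^{-1/2}\rho^{-9/7}$. For fixed $j$, we
have $\eps\asymp\Lambda^{-1/14}$ and $\beta\asymp\Lambda^{-1/3}$.

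If $z$, $\lambda$, $V$ are replaced by $z_*$, $\lambda_*$, $V_0$, the first
two equations of \eqref{eqn:motion} become Hamilton's equations for
\[
E=Y^4-2\xi^7Y^2+\frac{k(x,\rho Y,z_*,\eta_1+\sqrt\beta P)-k(x,0,z_*,\eta_1)
+\eta_1'\rho Y}{\beta}.
\]
Since $\rho/\beta\le2/j$, Taylor's formula and \eqref{eqn:small} give
\[
\|E-E_0\|_{C^{20}(\Delta\times[-\Xi,\Xi])}\le C_\Xi\bigl(\delta/j+\sqrt\beta\bigr).
\]
This is less than $\delta_1$ for $\delta$ small and $\Lambda$ large.

While $(Y,P)\in\Delta$, we have $z'=O(\rho^4)$ and $\lambda'=O(1)$. In the
rescaled equations, the three replacements therefore cause errors
$O(\rho^4/\sqrt\beta)$, $O(1/\Lambda)$ and $O(\rho^{80/7-3})$, respectively.
All three are $O(1/\Lambda)$, so their sum is less than $\eps^{13}$. Thus the
hypotheses of Lemma~\ref{lem:crossing} on the equations hold.

\emph{Matching.} We compare $A$ with $I$ at $\xi=\pm\Xi$. There,
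$\eta_0-\eta_1=O(\rho^{5/7})=o(\sqrt\beta)$ and $m=1+O(\delta)+o(1)$ as
$\Lambda\to\infty$. Also
$\dd y\,\dd\eta=(1+O(\delta))J\,\dd Y\,\dd P$.

Let $Y_0$ be a minimum point of $E_0$, and make the area-preserving
substitution $Y=Y_0+\Xi^{-7/4}\widehat Y$, $P=\Xi^{7/4}\widehat P$. As
$\Xi\to\infty$, the function $\Xi^{-7/2}(E_0-\min E_0)$ converges smoothly on
compact sets to its quadratic part. This part is
$\frac12\widehat P^2+2\widehat Y^2$ at $\xi=-\Xi$, and
$\frac12\widehat P^2+4\widehat Y^2$ at $\xi=\Xi$.

Hence, for ovals of bounded area, $2\pi A/J$ differs from the area of the oval
of $E_0$ through the given point by as little as we wish. This area is
$2\pi I$ at $\xi=-\Xi$. At $\xi=\Xi$, where there are two ovals, it is
$\pi I$.

It follows that $I\le1.02$ at $\xi=-\Xi$. We first take $z_*,\lambda_*$ at
$\xi=-\Xi$, and conclude from Lemma~\ref{lem:crossing} that the solution
exists for $|\xi|\le\Xi$. We then take $z_*,\lambda_*$ at $\xi=\xi_*$, and
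apply the lemma again. Unless the solution is exceptional, $I\le1.05$ at
$\xi=\Xi$, so $A\le0.53J$ there. Lemma~\ref{lem:outer} then gives
$A\le0.54J$ at $x=2$, which implies the stated bound. The estimate
$y-y_0=O(\rho)$ holds in all three regions, with $y_0=0$ at $x=0$.

\emph{The exceptional set.} Fix $\Lambda$, and consider the section
$\xi=\xi_*$. There, $E$ and $\eps$ depend only on the current values of $z$
and $\lambda$, and they do so continuously. For each $(z,\lambda)$, the
exceptional states have area at most $2J\eps^{10}$ in the $(y,\eta)$-plane.
Since the flow preserves measure, the exceptional initial states have measure
\[
O\bigl(\Lambda\cdot\Lambda^{-1/2}\cdot\Lambda^{-10/14}\bigr)
=O\bigl(\Lambda^{-3/14}\bigr).
\]
This is summable over the powers $\Lambda$ of $1+\delta$.
\end{proof}

\section{Escape of the multipliers}\label{sec:main}

\subsection{Failure of recurrence}

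\begin{theorem}\label{thm:main}
On every closed three-manifold $Q$ there are
\begin{itemize}
\item a real-analytic, bracket-generating plane field $D$,
\item a compact set $K\subset Q$ of measure zero that is a union of abnormal
curves, and
\item a nonempty $C^\infty$-open set $\mathcal G$ of metrics on $D$,
\end{itemize}
with the following property. For each $g\in\mathcal G$, there are constants
$c,C>0$ and a set $\mathcal B\subset\{H=\frac12\}$ of positive Liouville
measure such that every trajectory starting in $\mathcal B$ satisfies
\[
|\mu(t)|\ge c\,e^{ct},\qquad \operatorname{dist}\bigl(q(t),K\bigr)\le Ce^{-ct}
\qquad\text{for all }t\ge0.
\]
In particular, no point of $\mathcal B$ is recurrent. The set $\mathcal G$
contains real-analytic metrics, and $D$ is a trivial bundle if $Q$ is
orientable.
\end{theorem}

\begin{proof}
Take $D$ and $\mathcal G$ as in Section~\ref{sec:equations}, with $\delta$
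given by Proposition~\ref{prop:halving}. Analytic metrics are dense, so
$\mathcal G$ contains some. For later use, we add to $\mathcal X$ the states
of $S$ with $A\le\lambda^{-6/5}$. These have finite measure, because
$\int^\infty\lambda^{-6/5}\,\dd\lambda<\infty$.

\emph{The attractor.} Follow an abnormal curve from $x=-2$ to $x=2$ along
either branch, and then apply \eqref{eqn:gluing2}. This defines two maps
$\Psi_\pm$ of the set $\{\frac12\le|z|\le\frac72\}$, which are $C^1$-close to
$z\mapsto z/3\pm2$. They map the set into its interior, have disjoint images,
and have Lipschitz constant at most $\frac12$. So they have an invariant
Cantor set $K_0$.

Let $K$ be the union of the abnormal arcs that start in $K_0$, along both
branches. It is compact and depends only on $D$. It lies in the sheets
$y=y_0$, so it has measure zero.

\emph{The return map.} Let $\Pi$ be the map that follows a state of
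$S\setminus\mathcal X$ to $x=2$ and then applies the gluing. It is injective
and preserves measure. We claim that it takes values in $S$.

First, $y-y_0=O(\lambda^{-1/3})$, so Gronwall's inequality for $z'=V$ shows
that the solution stays within $O(\lambda^{-1/3})$ of an abnormal arc. In
particular it stays near $\mathcal T$, as required in
Section~\ref{sec:equations}. The new value of $z$ is
\begin{equation}\label{eqn:znew}
z_+=\Psi_\pm(z)+O(\lambda^{-1/3}),
\end{equation}
which satisfies $\frac12\le|z_+|\le\frac72$.

Second, the gluing divides the multiplier by $\partial_z\psi_\pm$, so
\[
\lambda_+=(3+O(\delta))\,\lambda>2\lambda.
\]

Third, the gluing preserves the action. Since $3\,(0.55)^2<1$,
\[
A_+\le0.55\,j\lambda^{-1/2}\le j\lambda_+^{-1/2}.
\]
This proves the claim.

\emph{Iteration.} Let $S_R$ be the part of $S$ where $R\le\lambda<2R$. Its
measure is a constant multiple of $\sqrt R$. Let $S_R^n$ be the set of its
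points whose orbit under $\Pi$ first meets $\mathcal X$ at step $n$.

The sets $\Pi^n(S_R^n)\subset\mathcal X$ are pairwise disjoint. Indeed, $\Pi$
is injective, and no orbit visits $S_R$ twice because $\lambda_+>2\lambda$. So
the measure of $\bigcup_nS_R^n$ is at most that of $\mathcal X$. For large
$R$, the remaining part of $S_R$ therefore has positive measure, and all
iterates of $\Pi$ are defined on it.

Let $\mathcal B$ be the set swept out by this part under the flow during a
short time interval. The section $x=-2$ is transverse to the flow, so
$\mathcal B$ has positive Liouville measure. The duration of a passage is
bounded above and below by positive constants, and $\lambda$ at least doubles
from one passage to the next. This gives the lower bound on $|\mu(t)|$. By
\eqref{eqn:znew},
\[
\operatorname{dist}(z_+,K_0)\le\tfrac12\operatorname{dist}(z,K_0)
+O(\lambda^{-1/3}),
\]
and exponential convergence to $K$ follows.
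\end{proof}

\begin{corollary}
Let $g\in\mathcal G$, and let $U\in C^\infty(Q)$ be any potential. Then the
conclusions of Theorem~\ref{thm:main} hold on every sufficiently high energy
level of $H+U$.
\end{corollary}

\begin{proof}
After scaling $\mu$, the level $H+U=e$ is the unit level of the metric
$(1-U/e)g$. The two flows agree up to a bounded change of time, and this
metric lies in $\mathcal G$ for large $e$.
\end{proof}

\begin{remark}
Taking products with closed Riemannian manifolds gives analytic examples in
every dimension greater than three. Dimension three is the lowest in which
non-integrable distributions exist.
\end{remark}

\subsection{Growth of the energy error}

\begin{theorem}\label{thm:integrator}
Let $Q$ be orientable, and let $D$, $g$ and $\mathcal B$ be as constructed in
Theorem~\ref{thm:main}. Let $\Phi_h$ be the variational integrator
\eqref{eqn:NL}, for any orthonormal frame of $D$. Then there is $c>0$ such
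that, for every $\mu\in\mathcal B$ and all large $t$,
\[
\max_{0<t'\le t}\mathcal E(t')\ge c\,e^{ct}.
\]
Consequently, for $\mu\in\mathcal B$, there are no constants $C,d$ and no time
scale $T(h)\to\infty$ such that
\[
|H(\Phi_h^n\mu)-H(\mu)|\le Ch^2(1+nh)^d\qquad\text{for } nh\le T(h)
\]
holds for all small $h$. In particular \eqref{eqn:BG} fails, even when all the
data are real-analytic.
\end{theorem}

\begin{proof}
The bracket $[X_1,X_2]$ is the sum of a section of $D$ and a nonvanishing
multiple of $V_y\,\partial_z$. Near $x=-2$, it follows that
$|\kappa|\ge c\lambda|u|-C$. By Proposition~\ref{prop:error}, it suffices to
show that $\lambda|u|\ge c_1\lambda^{3/20}$ at some moment near the start of
each passage, for a fixed $c_1>0$.

Suppose that this fails on the $x$-interval of length $\lambda^{-1/2}$ that
starts at $-2$. Because we enlarged $\mathcal X$, we have $A>\lambda^{-6/5}$
at $x=-2$. If $c_1$ is small, this forces $|v|\ge c_2\lambda^{-7/20}$ there,
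with $c_2$ independent of $c_1$.

By \eqref{eqn:uv}, $|v'|\le C(c_1\lambda^{3/20}+1)$. So, for small $c_1$ and
large $\lambda$, $|v|$ stays above $\frac12c_2\lambda^{-7/20}$ on the
interval. By \eqref{eqn:uv} again, $u$ then changes by at least
$c_3\lambda^{-17/20}$, with $c_3$ independent of $c_1$. For small $c_1$, this
contradicts $|u|<c_1\lambda^{-17/20}$.

Finally, the displayed estimate for $H$ would imply
$|\mathcal E(t)|\le C(1+t)^d$ for every $t$.
\end{proof}

The phenomenon is not tied to this method or to order two. An error in the
discrete constraint, of the size of the local truncation error, is enough to
produce it.

To state this, let $(Q\times Q,N_h,L_h)$ be any family of discrete constrained
Lagrangian systems whose flows $\Phi_h$ form a method of order $r$ for $H$,
smooth in $(\mu,h)$. Let $Z$ be a vector field transverse to $D$. For
$s\in\R$, transport $N_h$ and $L_h$ by
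$\mathrm{id}\times\exp(sh^{r+1}Z)$. This gives another constrained variational
integrator of order at least $r$. Define its error coefficient
$\mathcal E_s(t)$ as the limit in \eqref{eqn:error}, with $h^r$ in place of
$h^2$.

\begin{corollary}
Let $c$ be as in Theorem~\ref{thm:main}. For each $\mu\in\mathcal B$, and for
all $s$ with at most one exception,
\[
\limsup_{t\to\infty}e^{-ct}|\mathcal E_s(t)|>0.
\]
\end{corollary}

\begin{proof}
The new method is $\Phi_h$ followed by the Hamiltonian flow of $\mu_Z$ for
time $sh^{r+1}$. This changes the energy error of one step by
$-sh^{r+1}\{H,\mu_Z\}+O(h^{r+2})$. Hence
\[
\mathcal E_s(t)=\mathcal E_0(t)-s\bigl(\mu_Z(t)-\mu_Z(0)\bigr).
\]
On the energy level, $|\mu|\le C(1+|\mu_Z|)$. Two exceptional values of $s$
would therefore give $e^{-ct}|\mu(t)|\to0$, contrary to
Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

\subsection{Summary of results}
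For variational problems with non-integrable constraints, a symplectic flow on
a closed configuration manifold need not be recurrent. Bracket generation and
analyticity do not prevent this, and for the constraint constructed here,
neither does a small change of the Lagrangian. Abnormal curves, which fill a
set of measure zero, can attract a set of ordinary trajectories of positive
measure. Along those trajectories the Lagrange multiplier grows exponentially,
and so does the leading coefficient of the energy error of a standard
variational integrator.

A long-time theory for the integrators of \cite{MMS} therefore needs
hypotheses on the geometry of the constraint. Theorem~\ref{thm:contact} gives
one such hypothesis that restores recurrence.

\subsection{Future directions}
Our example is stable under changes of the metric, but the distribution itself
is special, since we prescribe a finite jet along the circle $\Gamma$. We do
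not know whether recurrence can fail for an open set of distributions, for a
distribution of step two, or for a constrained Lie--Poisson system.

Theorem~\ref{thm:integrator} concerns the limit $h\to0$ at each fixed time. It
suggests that, for fixed $h$, the energy error becomes large after a time of
order $\log(1/h)$. We have not proved this. It would also be useful to know
whether step sizes adapted to the multiplier can keep the energy error
uniformly small along the trajectories of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AKN}
V.~I. Arnold, V.~V. Kozlov, and A.~I. Neishtadt,
\emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed.,
Springer, 2006.

\bibitem{BG}
G.~Benettin and A.~Giorgilli,
On the Hamiltonian interpolation of near-to-the-identity symplectic mappings
with application to symplectic integration algorithms,
\emph{J. Statist. Phys.} \textbf{74} (1994), 1117--1143.

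\bibitem{Cartan}
H.~Cartan,
Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes,
\emph{Bull. Soc. Math. France} \textbf{85} (1957), 77--99.

\bibitem{CET}
J.~R. Cary, D.~F. Escande, and J.~L. Tennyson,
Adiabatic-invariant change due to separatrix crossing,
\emph{Phys. Rev. A} \textbf{34} (1986), 4256--4275.

\bibitem{CHV}
M.~Chyba, E.~Hairer, and G.~Vilmart,
The role of symplectic integrators in optimal control,
\emph{Optimal Control Appl. Methods} \textbf{30} (2009), 367--382.

\bibitem{CHT1}
Y.~Colin de Verdi\`ere, L.~Hillairet, and E.~Tr\'elat,
Spectral asymptotics for sub-Riemannian Laplacians, I: Quantum ergodicity and
quantum limits in the 3-dimensional contact case,
\emph{Duke Math. J.} \textbf{167} (2018), 109--174.

\bibitem{CHT2}
Y.~Colin de Verdi\`ere, L.~Hillairet, and E.~Tr\'elat,
Spiraling of sub-Riemannian geodesics around the Reeb flow in the 3D contact
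case, arXiv:2102.12741.

\bibitem{Grauert}
H.~Grauert,
On Levi's problem and the imbedding of real-analytic manifolds,
\emph{Ann. of Math.} \textbf{68} (1958), 460--472.

\bibitem{HLW}
E.~Hairer, C.~Lubich, and G.~Wanner,
\emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.

\bibitem{KO}
M.~Kunze and R.~Ortega,
Escaping orbits are rare in the quasi-periodic Fermi--Ulam ping-pong,
\emph{Ergodic Theory Dynam. Systems} \textbf{40} (2020), 975--991.

\bibitem{MP}
R.~Marathe and J.~M.~R. Parrondo,
Cooling classical particles with a microcanonical Szilard engine,
\emph{Phys. Rev. Lett.} \textbf{104} (2010), 245704.

\bibitem{MMS}
J.~C. Marrero, D.~Mart\'in de Diego, and A.~Stern,
Symplectic groupoids and discrete constrained Lagrangian mechanics,
\emph{Discrete Contin. Dyn. Syst.} \textbf{35} (2015), 367--397.

\bibitem{MW}
J.~E. Marsden and M.~West,
Discrete mechanics and variational integrators,
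\emph{Acta Numer.} \textbf{10} (2001), 357--514.

\bibitem{Montgomery}
R.~Montgomery,
\emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications},
American Mathematical Society, 2002.

\bibitem{Neishtadt}
A.~Neishtadt,
Averaging method for systems with separatrix crossing,
\emph{Nonlinearity} \textbf{30} (2017), 2871--2917.

\bibitem{VJ}
S.~Vaikuntanathan and C.~Jarzynski,
Modeling Maxwell's demon with a microcanonical Szilard engine,
\emph{Phys. Rev. E} \textbf{83} (2011), 061120.

\end{thebibliography}

\end{document}
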